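\documentclass[onecolumn,notitlepage,aps,jmp,amsmath,amssymb,10pt]{revtex4-1}
\usepackage{amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{Tr}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\unit}{\mathbb{I}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{Cutoff with a bounded window for weakly interacting Lindblad equations and for all tensor powers}
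\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the worst-case convergence in trace distance of Lindblad equations on $n$ sites, without assuming detailed balance. We prove that a primitive on-site dissipation perturbed by weak interactions, in any geometry, exhibits cutoff with a window that is bounded independently of $n$. Moreover, we show that the tensor powers of every finite dimensional Lindblad equation exhibit cutoff, and we compute the cutoff time. This answers two questions of Kastoryano, Reeb and Wolf [Journal of Physics A, 45, 075307]. Both results allow entangled initial states and also hold in the diamond norm.
\end{abstract}

\maketitle

\section{Introduction and main result}

A large Markovian system often forgets its initial condition abruptly. Its distance to equilibrium stays close to one for a long time, and then drops to nearly zero within a much shorter window. This is the \emph{cutoff phenomenon} \cite{AD}. Proving it requires upper and lower bounds on the mixing time that agree to leading order.

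This paper concerns cutoff for finite dimensional open quantum systems. In the Heisenberg picture, a Lindblad equation has the generator
\begin{equation}\label{eqn::lb}
\LL(X)=i[H,X]+\sum_j\Big(V_j^*XV_j-\frac12\{V_j^*V_j,X\}\Big).
\end{equation}
We write $P_t=e^{t\LL}$, so that a density matrix $\rho$ evolves to $P_t^\dagger(\rho)$. Let $E$ be the spectral projection of $\LL$ onto its eigenvalues on the imaginary axis. The \emph{gap} of $\LL$ is the smallest positive value of $-\operatorname{Re}z$ over its eigenvalues $z$. We call $\LL$ \emph{primitive} if $E(X)=\tr(\sigma X)\unit$ for a full-rank state $\sigma$.

\begin{defn}[Mixing time and cutoff \cite{KRW}]
The worst-case distance to the asymptotic evolution and the mixing time are
\[
d(t):=\sup_\rho\frac12\big\lVert P_t^\dagger(\rho)-(P_tE)^\dagger(\rho)\big\rVert_1,\qquad
\tmix(\eps):=\inf\{t\ge0: d(t)\le\eps\}.
\]
A sequence of Lindblad equations exhibits \emph{cutoff} if $\tmix(1-\eps)/\tmix(\eps)\to1$ for every $\eps\in(0,\frac12)$.
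\end{defn}

We write $d^\diamond$ and $\tmix^\diamond$ for the same quantities when a noiseless copy of the system is attached. Thus $d^\diamond$ is half of the diamond distance.

Let us first recall the classical results. Cutoff for independent copies of a Markov process is well understood \cite{BLY}. For interacting systems, Lubetzky and Sly \cite{LS} proved cutoff with a bounded window for the Glauber dynamics of the high-temperature Ising model on every graph of bounded degree. General criteria based on curvature were initiated by Salez \cite{Salez}. Recently, Pedrotti and Salez \cite{PS} bounded the window of a Markov process by a Poincar\'e constant of its law out of equilibrium, and hence by the inverse of a positive Bakry--\'Emery curvature.

For quantum systems, the problem was posed by Kastoryano, Reeb and Wolf \cite{KRW}. For the tensor powers $P_t^{\otimes n}$ of a semigroup with gap $\lambda$, they located the mixing time between $\frac{\log n}{2\lambda}$ and $\frac{\log n}{\lambda}$. They proved cutoff when the unique stationary state is pure, and for primitive semigroups with separable initial states. They asked when cutoff occurs in general, and whether separability is needed \cite[Sec.~V]{KRW}. Vernier \cite{Vernier} later found cutoff in two free-fermionic models.

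For interacting systems, mixing in time $O(\log n)$ is now known in many regimes, through oscillator norms \cite{MZ,RFA,Zhan,SMBB}, Dobrushin conditions \cite{BLMT2} and logarithmic Sobolev inequalities \cite{CDL}. Such upper bounds do not control the window. To our knowledge, cutoff has not been proved for general weakly interacting Lindblad equations.

We consider a set $\Lambda$ of $n$ sites, each of dimension $q\ge2$. A \emph{local term} on $Z\subset\Lambda$ is a Hermiticity-preserving linear map that acts only on the sites of $Z$ and annihilates $\unit$. We study Lindblad generators of the form
\begin{equation}\label{eqn::model}
\LL=\sum_{i\in\Lambda}\LL_0^{(i)}+\sum_{\emptyset\ne Z\subset\Lambda}\KK_Z,\qquad
J_K:=\max_{i\in\Lambda}\sum_{Z\ni i}K^{|Z|}\norm{\KK_Z}.
\end{equation}
Here $\LL_0^{(i)}$ is a fixed single-site Lindblad generator $\LL_0$ acting at site $i$, each $\KK_Z$ is a local term on $Z$, and norms of maps are completely bounded norms. Our first main result is that cutoff is stable under weak interactions.

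\begin{theorem}\label{thm::weak}
Let $\LL_0$ be primitive with gap $\lambda$, and let $\delta\in(0,\lambda)$. There exist $K,J_*,C>0$, depending only on $\LL_0$ and $\delta$, with the following property. For every $n$, every Lindblad generator \eqref{eqn::model} with $J_K\le J_*$ has a unique stationary state, and for all $\eps\in(0,\frac12)$,
\begin{gather}
\tmix(\eps)-\tmix(1-\eps)\le C\log\frac1\eps,\label{eqn::window}\\
\frac{\log n}{2(\lambda+\delta)}-C\log\frac1\eps\le\tmix(1-\eps)\le\tmix(\eps)\le\frac{\log n}{2(\lambda-\delta)}+C\log\frac1\eps.\label{eqn::location}
\end{gather}
The same bounds hold for $\tmix^\diamond$. In particular, every sequence of such generators with $n\to\infty$ exhibits cutoff.
\end{theorem}

\begin{remark}
\begin{enumerate}[1)]
\item The interactions may be Hamiltonian or dissipative, and need not commute. We assume no detailed balance, no translation invariance and no information on the stationary state of $\LL$.
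\item For example, $\LL_0$ may describe a driven qubit with spontaneous emission, that is, $H=\Omega\sigma^x$ with $\Omega\neq0$ and $V=\sigma^-$. The theorem then covers every two-body Hamiltonian $\sum_{i<j}h_{ij}$ for which $\max_i\sum_j\norm{h_{ij}}$ is small. This includes bounded-degree graphs, summable power laws and mean-field couplings.
\end{enumerate}
\end{remark}

Without interactions, we can drop all assumptions on the on-site dynamics. Let $P_t$ be a single-site semigroup with $E\ne\id$ and gap $\lambda$. Let $Q$ be the projection onto the kernel of $E^\dagger(\unit)$, which is the transient subspace, and set
\[
\mu:=-\lim_{t\to\infty}\frac1t\log\norm{P_t(Q)}\in(0,\infty].
\]
The existence of this limit is checked in Sec.~\ref{sec::tensor}. If $Q=0$, then $\mu=\infty$.

\begin{theorem}\label{thm::tensor}
The tensor powers $P_t^{\otimes n}$ of every finite dimensional quantum Markov semigroup with $E\neq\id$ exhibit cutoff. For each $\eps\in(0,1)$, both $\tmix(\eps)$ and $\tmix^\diamond(\eps)$ equal
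\[
\big(1+o(1)\big)\frac{\log n}{\min(2\lambda,\mu)}.
\]
Moreover, $\tmix^\diamond(\eps)-\tmix(1-\eps)\le C\log\frac1\eps$ for $\eps\in(0,\frac12)$, with $C$ independent of $n$ and $\eps$. This remains true if $\tmix(1-\eps)$ is computed using only initial states of the form $\rho^{\otimes n}$.
\end{theorem}

This answers both questions of \cite{KRW}: cutoff always occurs, and entangled initial states delay it by at most a constant time.

Theorem~\ref{thm::weak} rests on a criterion that is valid for every Lindblad equation (Proposition~\ref{prop::variance}). It is stated in terms of the carr\'e du champ
\[
\Gamma(X):=\LL(X^*X)-\LL(X)^*X-X^*\LL(X)=\sum_j[V_j,X]^*[V_j,X].
\]
The criterion also gives a quantum counterpart of the curvature bound in \cite{PS}.

\begin{theorem}\label{thm::curv}
Suppose that $\Gamma(P_tX)\le Ae^{-2\kappa t}P_t\Gamma(X)$ for all Hermitian $X$ and all $t\geq0$, where $A,\kappa>0$. Then for all $\eps\in(0,\frac12)$,
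\[
\tmix(\eps)-\tmix(1-\eps)\le\frac1{2\kappa}\log\Big(1+\frac{8A^2}{\eps^3}\Big).
\]
\end{theorem}

For $A=1$, the hypothesis is the gradient estimate implied by the Bakry--\'Emery condition $\Gamma_2\ge\kappa\Gamma$; see \cite{BGL,JZ}.

\medskip
{\bf Our contribution.} The proofs overcome three obstacles that do not arise classically.
\begin{enumerate}[1)]
\item As in \cite{PS}, we control the window by a variance out of equilibrium. Classically, every function has zero variance under a deterministic initial condition. This fails for pure quantum states. We observe that the worst initial state is an eigenvector of the evolved test operator, so that the one variance we need does vanish.
\item Hamiltonian interactions have no graphical representation, so the method of \cite{LS} is unavailable. We instead expand $P_\tau$ in polymers at a fixed time $\tau$. We show that the result stays completely positive when the polymer weights are perturbed, and we use random perturbations to bound $\Gamma(P_tX)$ independently of $n$. The positivity argument is Dobrushin's induction for polymer gases \cite{KP,Dob}, carried out in the completely positive order. A related positivity argument shows that high-temperature Gibbs states are separable \cite{BLMT1}.
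\item For tensor powers, entangled inputs could in principle amplify a single-site error linearly in $n$. We show that only the transient population does so. All other errors accumulate like $\sqrt n$.
\end{enumerate}

Sec.~\ref{sec::prelim} collects preliminary facts. Sec.~\ref{sec::criterion} contains the general criterion and the proof of Theorem~\ref{thm::curv}. Theorems~\ref{thm::weak} and~\ref{thm::tensor} are proved in Secs.~\ref{sec::weak} and~\ref{sec::tensor}, and Sec.~\ref{sec::outlook} lists some remaining questions.

\section{Preliminaries}\label{sec::prelim}

{\bf Notations:} For a matrix $X$, $\norm X$ is the operator norm and $|X|^2:=X^*X$. For maps, $\Psi\preceq\Psi'$ means that $\Psi'-\Psi$ is completely positive (CP). A map defined on some sites is extended by the identity on the others, so maps on disjoint sets commute. We often use the operator Cauchy--Schwarz inequality
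\begin{equation}\label{eqn::cs}
\Big|\sum_kA_kX_k\Big|^2\le\Big\lVert\sum_kA_kA_k^*\Big\rVert\sum_k|X_k|^2 .
\end{equation}

\subsection{Quantum Markov semigroups}

Since $P_t$ is bounded, the imaginary eigenvalues of $\LL$ are semisimple. Hence $P_t(\id-E)\to0$, and $P_{t_k}\to E$ along some sequence $t_k\to\infty$. In particular, $E$ is unital and CP. By duality,
\begin{equation}\label{eqn::dual}
d(t)=\max_{0\le T\le\unit}\norm{P_t(\id-E)T}.
\end{equation}
Thus $d$ is continuous, non-increasing and tends to zero. For Hermitian $X$, differentiating $u\mapsto P_{t-u}\big((P_uX)^2\big)$ gives
\begin{equation}\label{eqn::var}
P_t(X^2)-(P_tX)^2=\int_0^tP_{t-u}\Gamma(P_uX)\ud u .
\end{equation}

For Theorem~\ref{thm::tensor} we need the standard description of the asymptotic evolution.

\begin{theorem}[{\cite{BN}; \cite[Ch.~6]{Wolf}}]\label{thm::structure}
For a quantum Markov semigroup on $q\times q$ matrices, there are a decomposition $\mathbb C^q=\mathcal H_0\oplus\bigoplus_k(\mathcal A_k\otimes\mathcal B_k)$ and full-rank states $\varsigma_k$ on $\mathcal B_k$ with the following properties. Let $\Pi_k$ project onto $\mathcal A_k\otimes\mathcal B_k$, and let $\Pi=\sum_k\Pi_k$.
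\begin{enumerate}
\item Every $E^\dagger(\rho)$ is supported in $\Pi$. If $\rho$ is supported in $\Pi$, then $E^\dagger(\rho)=\bigoplus_k\tr_{\mathcal B_k}(\Pi_k\rho\Pi_k)\otimes\varsigma_k$.
\item $P_t^\dagger E^\dagger(\rho)=U_tE^\dagger(\rho)U_t^*$ for unitaries of the form $U_t=\unit_{\mathcal H_0}\oplus\bigoplus_k(U_{k,t}\otimes\unit)$.
\end{enumerate}
\end{theorem}

In this notation, $Q=\unit-\Pi$.

\subsection{Conditional variances}\label{sec::condvar}

In this subsection and in Sec.~\ref{sec::weak}, operators act on the sites of $\Lambda$ and on an arbitrary finite dimensional reference system. All maps act trivially on the reference system. This treats $d$ and $d^\diamond$ at the same time.

Let $\sigma$ be the stationary state of the primitive generator $\LL_0$, let $p>0$ be its smallest eigenvalue, and put $b:=q^2/p$. Let $\RR_i$ be the map $X\mapsto\tr(\sigma X)\unit$ at site $i$, and let $\RR_A:=\prod_{i\in A}\RR_i$.

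Choose a basis $e_0=\unit,e_1,\dots,e_{q^2-1}$ of the $q\times q$ matrices with $\tr(\sigma e_a^*e_{a'})=\delta_{aa'}$. Then $\norm{e_a}^2\le1/p$. For $A\subset\Lambda$, each $X$ has a unique expansion $X=\sum_\alpha e_\alpha X_\alpha$. Here $\alpha=(\alpha_i)_{i\in A}$, $e_\alpha=\bigotimes_{i\in A}e_{\alpha_i}$, and $X_\alpha=\RR_A(e_\alpha^*X)$ acts trivially on $A$. We define
\[
\VV_A(X):=\RR_A|X|^2-|\RR_AX|^2=\sum_{\alpha\ne0}|X_\alpha|^2,\qquad \NN(X):=\sum_{i\in\Lambda}\VV_i(X).
\]
The operator $\VV_A(X)$ acts trivially on $A$.

\begin{lemma}\label{lem::local}
Let $w$ be a local term on $A$, and let $\Psi$ be a unital CP map acting outside $A$. Then
\begin{enumerate}
\item $\VV_A(X)\le\sum_{j\in A}\RR_A\VV_j(X)$ and $\VV_A(\Psi X)\le\Psi\VV_A(X)$;
\item $|w(X)|^2\le b^{|A|}\norm w^2\,\VV_A(X)$;
\item $w(X^*X)-w(X)^*X-X^*w(X)\le3b^{|A|}\norm w\,\VV_A(X)$;
\item $\pm w\preceq b^{|A|}\norm w\,\RR_A$.
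\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\RR_A\VV_j(X)=\sum_{\alpha:\alpha_j\ne0}|X_\alpha|^2$, which gives the first inequality. The second follows from $(\Psi X)_\alpha=\Psi(X_\alpha)$ and the Kadison--Schwarz inequality.

(2) Apply \eqref{eqn::cs} to $w(X)=\sum_{\alpha\ne0}w(e_\alpha)X_\alpha$. There are fewer than $q^{2|A|}$ terms, and $\norm{e_\alpha}^2\le p^{-|A|}$.

(3) The left side equals $\sum_{\alpha,\beta}X_\alpha^*G_{\alpha\beta}X_\beta$, where $G_{\alpha\beta}=w(e_\alpha^*e_\beta)-w(e_\alpha)^*e_\beta-e_\alpha^*w(e_\beta)$. These entries vanish if $\alpha=0$ or $\beta=0$. The block matrix $G$ is Hermitian, with norm at most $3q^{2|A|}p^{-|A|}\norm w$.

(4) The Choi matrix of $w$ is Hermitian with norm at most $q^{|A|}\norm w$. The Choi matrix of $\RR_A$ is at least $p^{|A|}\unit$.
\end{proof}

\section{A variance criterion for cutoff}\label{sec::criterion}

Here $\LL$ is an arbitrary generator \eqref{eqn::lb}. For Hermitian $X$, put
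\[
v(X):=\int_0^\infty\norm{\Gamma(P_uX)}\ud u .
\]
The next proposition is a second moment argument in the spirit of Wilson's method \cite{Wilson}. It applies to any observable, because the initial state is chosen to suit it.

\begin{prop}\label{prop::variance}
If $X$ is Hermitian, $X\ne0$ and $E(X)=0$, then for all $t\ge0$,
\[
d(t)\ge1-\frac{8\,v(X)}{\norm{P_tX}^2}.
\]
\end{prop}

\begin{proof}
Let $m=\norm{P_tX}$, which is positive since $P_t$ is invertible. After replacing $X$ by $-X$ if necessary, there is a unit vector $\psi$ with $P_t(X)\psi=m\psi$. Then $\langle\psi,(P_tX)^2\psi\rangle=m^2$, so \eqref{eqn::var} gives
\[
\big\langle\psi,P_t\big((X-m)^2\big)\psi\big\rangle=\big\langle\psi,\big(P_t(X^2)-(P_tX)^2\big)\psi\big\rangle\le v(X).
\]
Taking the limit of \eqref{eqn::var} along $t_k$ and using $E(X)=0$, we also get $E(X^2)\le v(X)\unit$.

Let $T$ be the spectral projection of $X$ for $[m/2,\infty)$. Then $\unit-T\le4(X-m)^2/m^2$ and $T\le4X^2/m^2$. Therefore
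\[
\langle\psi,P_t(T)\psi\rangle\ge1-\frac{4v(X)}{m^2},\qquad\langle\psi,P_tE(T)\psi\rangle\le\frac{4v(X)}{m^2},
\]
and the claim follows from \eqref{eqn::dual}.
\end{proof}

\begin{coro}\label{coro::window}
Let $\eps\in(0,\frac12)$ and $s\ge0$. Suppose that $8\,v(P_sX)\le\eps^3$ for all Hermitian $X$ with $\norm X\le1$ and $E(X)=0$. Then $\tmix(\eps)\le\tmix(1-\eps)+s$.
\end{coro}

\begin{proof}
Let $t=\tmix(1-\eps)$. We may assume $d(t+s)>0$. Let $T$ attain the maximum in \eqref{eqn::dual} at time $t+s$, and put $X=T-E(T)$. Both $T$ and $E(T)$ lie between $0$ and $\unit$, so $\norm X\le1$. Proposition~\ref{prop::variance}, applied to $P_sX$, gives
\[
1-\eps\ge d(t)\ge1-\frac{\eps^3}{d(t+s)^2}.
\]
Hence $d(t+s)\le\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::curv}]
Let $X$ be Hermitian with $\norm X\le1$. We use the usual reverse Poincar\'e argument \cite{BGL}. By \eqref{eqn::var} and the hypothesis,
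\[
\unit\ge\int_0^sP_{s-u}\Gamma(P_uX)\ud u\ge\frac{e^{2\kappa s}-1}{2\kappa A}\,\Gamma(P_sX).
\]
Using the hypothesis once more,
\[
v(P_sX)\le\frac A{2\kappa}\norm{\Gamma(P_sX)}\le\frac{A^2}{e^{2\kappa s}-1}.
\]
Now apply Corollary~\ref{coro::window} with $e^{2\kappa s}=1+8A^2\eps^{-3}$.
\end{proof}

\section{Cutoff for weakly interacting Lindblad equations}\label{sec::weak}

We first state five lemmas and deduce Theorem~\ref{thm::weak} from them. The lemmas are proved in Sec.~\ref{sec::lemmas}. Throughout this section, $c$ and $C$ denote positive constants that depend only on $\LL_0$ and $\delta$.

\subsection{Proof of Theorem~\ref{thm::weak}}

Put $B:=22b^5$, and let $\RR$ be the single-site map $X\mapsto\tr(\sigma X)\unit$. Since $\norm{e^{t\LL_0}-\RR}=e^{-\lambda t+o(t)}$, we can fix $\tau\ge1$ such that
\[
B\norm{e^{\tau\LL_0}-\RR}\le\frac\theta2,\qquad\text{where}\quad\theta:=\frac12e^{-(\lambda-\delta)\tau}.
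\]
We choose $K$ and $J_*$ so that $J_K\le J_*$ implies
\begin{equation}\label{eqn::small}
\tau J_{eB}\le\theta/2,
\end{equation}
as well as the smallness condition in Lemma~\ref{lem::slow} below.

A \emph{polymer} is a non-empty subset $\gamma\subset\Lambda$. The letter $\omega$ denotes a family of pairwise disjoint polymers, possibly empty, and $\bar\omega$ denotes its union.

\begin{lemma}[Polymer expansion]\label{lem::polymer}
Assume \eqref{eqn::small}. For $0\le t\le\tau$ there are local terms $u_\gamma(t)$ on $\gamma$ such that
\[
P_t=\sum_\omega\prod_{\gamma\in\omega}u_\gamma(t)\prod_{i\notin\bar\omega}e^{t\LL_0^{(i)}},\qquad\max_i\sum_{\gamma\ni i}B^{|\gamma|}\norm{u_\gamma(t)}\le\frac\theta2 .
\]
\end{lemma}

For any collection $(w_\gamma)$ of local terms and any $A\subset\Lambda$, define
\begin{equation}\label{eqn::PhiA}
\Phi_A:=\sum_{\omega:\,\bar\omega\subset A}\RR_{A\setminus\bar\omega}\prod_{\gamma\in\omega}w_\gamma,\qquad\Phi:=\Phi_\Lambda .
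\end{equation}
The map $\Phi_A$ acts only on $A$. Sorting the families by the polymer that covers a given site $i\in A$, we obtain
\begin{equation}\label{eqn::recursion}
\Phi_A=\RR_i\Phi_{A\setminus\{i\}}+\sum_{\gamma:\,i\in\gamma\subset A}w_\gamma\Phi_{A\setminus\gamma}.
\end{equation}

\begin{lemma}[Local domination]\label{lem::dom}
Suppose that $\sum_{\gamma\ni i}(2b)^{|\gamma|}\norm{w_\gamma}\le1$ for every $i$. Then every $\Phi_A$ is unital and CP. Moreover, for every $Z\subset\Lambda$,
\begin{equation}\label{eqn::dom}
\RR_Z\Phi_{\Lambda\setminus Z}\preceq2^{|Z|}\Phi,\qquad\RR_Z\Phi\preceq3^{|Z|}\Phi .
\end{equation}
\end{lemma}

From now on we take $w_\gamma=u_\gamma(\tau)$ if $|\gamma|>1$, and $w_{\{i\}}=u_{\{i\}}(\tau)+e^{\tau\LL_0^{(i)}}-\RR_i$. By Lemma~\ref{lem::polymer} and the choice of $\tau$,
\begin{equation}\label{eqn::theta}
\Phi=P_\tau,\qquad\max_i\sum_{\gamma\ni i}B^{|\gamma|}\norm{w_\gamma}\le\theta\le\frac12 .
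\end{equation}
In particular, Lemma~\ref{lem::dom} applies. The next two lemmas are the core of the proof.

\begin{lemma}[Contraction]\label{lem::contract}
For all $X$,
\[
\NN(\Phi X)\le\theta^2\,\Phi\NN(X),\qquad\Gamma(\Phi X)\le C\theta^2\,\Phi\NN(X),\qquad\norm{\Gamma(X)}\le C\sum_i\norm{\VV_i(X)}.
\]
\end{lemma}

\begin{lemma}[Regularization]\label{lem::reg}
For all $X$, we have $\NN(\Phi X)\le16\norm X^2\unit$.
\end{lemma}

Note that $\NN(X)$ itself can be of order $n\norm X^2$. The last lemma provides an observable that relaxes slowly.

\begin{lemma}[Slow observable]\label{lem::slow}
There are constants $K_1,\delta_1>0$ and a single-site Hermitian matrix $Y$ with $\norm Y\le1$, depending only on $\LL_0$ and $\delta$, such that the following holds. If $J_{K_1}\le\delta_1/2$, then $F:=\sum_iY^{(i)}$ satisfies
\[
\norm{P_tF-z\unit}\ge c\,n\,e^{-(\lambda+\delta)t}\qquad\text{for all }t\ge0,\ z\in\mathbb C.
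\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm::weak}]
{\bf Step (I)}: The window.

Let $t\ge2\tau$, and write $P_t=\Phi^mP_{t-m\tau}$ with $m=\lfloor t/\tau\rfloor$. We apply Lemma~\ref{lem::reg} to the innermost factor $\Phi$ and Lemma~\ref{lem::contract} to the others. This gives
\begin{equation}\label{eqn::decay}
\norm{\NN(P_tX)}+\norm{\Gamma(P_tX)}\le C\theta^{2(m-1)}\norm X^2\le Ce^{-2(\lambda-\delta)t}\norm X^2 .
\end{equation}
Hence $v(P_sX)\le Ce^{-2(\lambda-\delta)s}\norm X^2$ for $s\ge2\tau$. Corollary~\ref{coro::window} now yields \eqref{eqn::window}.

\smallskip
{\bf Step (II)}: The upper bound in \eqref{eqn::location}.

Let $S_u=\prod_i\big(e^{-u}\id+(1-e^{-u})\RR_i\big)$, and let $S_u^i$ be the same product with the site $i$ omitted. Then
\[
X-\RR_\Lambda X=\int_0^\infty e^{-u}\sum_i(\id-\RR_i)S_u^iX\ud u .
\]
By parts (2) and (1) of Lemma~\ref{lem::local},
\[
|(\id-\RR_i)S^i_uX|^2\le4b\,S_u^i\VV_i(X)=4b\,S_u\VV_i(X).
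\]
Together with \eqref{eqn::cs}, this gives
\[
\norm{X-\RR_\Lambda X}\le2\sqrt{b\,n\,\norm{\NN(X)}}.
\]
Take $X=P_tT$ with $0\le T\le\unit$. The operator $\RR_\Lambda X$ acts only on the reference system, so it is fixed by $E$. By \eqref{eqn::dual} and \eqref{eqn::decay},
\[
d(t)\le d^\diamond(t)\le C\sqrt n\,e^{-(\lambda-\delta)t},\qquad t\ge2\tau .
\]
This proves the upper bound. Without a reference system, the same estimate shows that the distance from $P_tT$ to the scalars tends to zero. Thus $E$ takes scalar values, and the stationary state is unique.

\smallskip
{\bf Step (III)}: The lower bound in \eqref{eqn::location}.

Since $d\le d^\diamond$, we may omit the reference system. Let $F$ be as in Lemma~\ref{lem::slow}. Local terms annihilate $\unit$, so for $t\le\tau$ Lemma~\ref{lem::polymer} gives
\[
P_tF=\sum_j e^{t\LL_0^{(j)}}Y^{(j)}+\sum_\gamma\sum_{j\in\gamma}u_\gamma(t)Y^{(j)} .
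\]
The terms that involve a given site $i$ have total norm at most $1+\sum_{\gamma\ni i}|\gamma|\norm{u_\gamma(t)}\le2$. Hence $\norm{\VV_i(P_tF)}\le4$ for $t\le\tau$. By Lemma~\ref{lem::contract},
\[
\norm{\Gamma(P_tF)}\le Cn\,\theta^{2\lfloor t/\tau\rfloor}\qquad\text{for all }t\ge0 .
\]
As $E(F)$ is a scalar, it follows that $v(F-E(F))\le Cn$. Proposition~\ref{prop::variance} and Lemma~\ref{lem::slow} then give
\[
d(t)\ge1-\frac{C}{n}\,e^{2(\lambda+\delta)t},
\]
which proves the lower bound.
\end{proof}

\subsection{Proof of Lemmas}\label{sec::lemmas}

\begin{proof}[Proof of Lemma~\ref{lem::polymer}]
Write $P^0_t=\prod_ie^{t\LL_0^{(i)}}$, and expand $P_t$ in the absolutely convergent Dyson series
\[
P_t=\sum_{m\ge0}\ \sum_{Z_1,\dots,Z_m}\ \int_{0<t_1<\dots<t_m<t}P^0_{t_1}\KK_{Z_1}P^0_{t_2-t_1}\cdots\KK_{Z_m}P^0_{t-t_m}\ud t_1\cdots\ud t_m .
\]
Call $(Z_1,\dots,Z_m)$ connected if its intersection graph is connected. Let $u_\gamma(t)$ be the sum of the terms with $m\ge1$ that are connected and have union $\gamma$, with the free evolution restricted to $\gamma$. This is a local term on $\gamma$.

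Different connected components act on disjoint sets of sites, so they commute. Summing over all interleavings of their time variables factorizes the integrals. This proves the expansion.

For the bound, put $a_Z=\tau B^{|Z|}\norm{\KK_Z}$. By \eqref{eqn::small}, $\sum_{Z\ni i}a_Ze^{|Z|}\le\theta/2$ for every $i$. The free evolutions have norm one, so
\[
\sum_{\gamma\ni i}B^{|\gamma|}\norm{u_\gamma(t)}\le\sum_{m\ge1}\frac1{m!}\sum_{\substack{(Z_1,\dots,Z_m)\text{ connected}\\ i\in Z_1\cup\dots\cup Z_m}}\ \prod_{k=1}^ma_{Z_k}.
\]
Each connected tuple has a spanning tree rooted at a set that contains $i$. Let $T_h(Z)$ be the exponential generating sum of labelled rooted trees of height at most $h$, in which the root carries $Z$ and adjacent vertices carry intersecting sets. Then
\[
T_0(Z)=a_Z,\qquad T_{h+1}(Z)=a_Z\exp\Big(\sum_{Z'\cap Z\ne\emptyset}T_h(Z')\Big).
\]
Since $\theta/2\le1$, induction gives $T_h(Z)\le a_Ze^{|Z|}$ for all $h$. The sum above is therefore at most $\sup_h\sum_{Z\ni i}T_h(Z)\le\theta/2$.
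\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem::dom}]
Each $\Phi_A$ is unital because $w_\gamma(\unit)=0$. We prove by induction on $|A|$ that $\Phi_A$ is CP and that
\begin{equation}\label{eqn::induct}
\frac12\RR_i\Phi_{A\setminus\{i\}}\preceq\Phi_A\preceq\frac32\RR_i\Phi_{A\setminus\{i\}},\qquad i\in A .
\end{equation}
We start from $\Phi_\emptyset=\id$. Suppose that the claim holds for all proper subsets of $A$, and let $i\in\gamma\subset A$. Applying the lower bound in \eqref{eqn::induct} once for each site of $\gamma\setminus\{i\}$ gives
\[
\RR_\gamma\Phi_{A\setminus\gamma}\preceq2^{|\gamma|-1}\RR_i\Phi_{A\setminus\{i\}} .
\]
Since $\Phi_{A\setminus\gamma}$ is CP, Lemma~\ref{lem::local} part (4) then yields
\[
\pm w_\gamma\Phi_{A\setminus\gamma}\preceq b^{|\gamma|}\norm{w_\gamma}\RR_\gamma\Phi_{A\setminus\gamma}\preceq\frac12(2b)^{|\gamma|}\norm{w_\gamma}\,\RR_i\Phi_{A\setminus\{i\}} .
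\]
Summing over $\gamma$ in \eqref{eqn::recursion} proves \eqref{eqn::induct}, and hence $\Phi_A$ is CP.

Iterating \eqref{eqn::induct}, we get
\[
2^{-|Z|}\RR_Z\Phi_{\Lambda\setminus Z}\preceq\Phi\preceq(3/2)^{|Z|}\RR_Z\Phi_{\Lambda\setminus Z}.
\]
The left inequality is the first claim in \eqref{eqn::dom}. For the second claim, apply $\RR_Z$ to the right inequality and then use the left one.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem::contract}]
Define
\[
D_\gamma:=\VV_\gamma(\Phi_{\Lambda\setminus\gamma}X).
\]
The first term of \eqref{eqn::recursion} produces an operator that is trivial at $i$, so it does not contribute to $\VV_i(\Phi X)$. By \eqref{eqn::cs} and Lemma~\ref{lem::local} part (2),
\begin{equation}\label{eqn::Vi}
\VV_i(\Phi X)\le\RR_i\Big|\sum_{\gamma\ni i}w_\gamma\Phi_{\Lambda\setminus\gamma}X\Big|^2\le\theta\sum_{\gamma\ni i}b^{|\gamma|}\norm{w_\gamma}D_\gamma .
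\end{equation}
Here we used $\sum_{\gamma\ni i}\norm{w_\gamma}\le\theta$, and $\RR_iD_\gamma=D_\gamma$ for $i\in\gamma$. By Lemma~\ref{lem::local} part (1) and \eqref{eqn::dom},
\[
D_\gamma\le\sum_{j\in\gamma}\Phi_{\Lambda\setminus\gamma}\RR_\gamma\VV_j(X)\le2^{|\gamma|}\sum_{j\in\gamma}\Phi\VV_j(X).
\]
Consequently,
\begin{equation}\label{eqn::kij}
\VV_i(\Phi X)\le\sum_jk_{ij}\,\Phi\VV_j(X),\qquad k_{ij}:=\theta\sum_{\gamma\ni i,j}(2b)^{|\gamma|}\norm{w_\gamma}.
\end{equation}
Since $|\gamma|(2b)^{|\gamma|}\le B^{|\gamma|}$, \eqref{eqn::theta} gives $\sum_ik_{ij}\le\theta^2$. Summing \eqref{eqn::kij} over $i$ proves the first claim.

Next, write $\LL=\sum_Z\LL_Z$, where $\LL_Z$ is $\KK_Z$ together with the on-site generator when $|Z|=1$. By \eqref{eqn::small},
\[
\max_i\sum_{Z\ni i}(3b)^{|Z|}\norm{\LL_Z}\le C .
\]
Parts (3) and (1) of Lemma~\ref{lem::local} give
\[
\Gamma(X)\le3\sum_Zb^{|Z|}\norm{\LL_Z}\sum_{i\in Z}\RR_Z\VV_i(X),
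\]
and the third claim follows. Now replace $X$ by $\Phi X$, insert \eqref{eqn::kij}, and use $\RR_Z\Phi\preceq3^{|Z|}\Phi$. We obtain
\[
\Gamma(\Phi X)\le C\sum_{i,j}k_{ij}\,\Phi\VV_j(X)\le C\theta^2\,\Phi\NN(X),
\]
which is the second claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem::reg}]
{\bf Step (I)}: We show that for every family $\omega$ of disjoint polymers,
\begin{equation}\label{eqn::bessel}
\sum_{\gamma\in\omega}(4b^4)^{-|\gamma|}D_\gamma\le32\norm X^2\unit .
\end{equation}

For a non-zero multi-index $\alpha$ on $\gamma$, let $\ell_{\gamma,\alpha}(\cdot)=\RR_\gamma(e_\alpha^*\,\cdot)$. This map is a functional on the sites of $\gamma$ multiplied by $\unit$. It annihilates $\unit$, and its norm is at most one by the Cauchy--Schwarz inequality. Splitting the functional into Hermitian parts, we write
\[
\ell_{\gamma,\alpha}=\ell_{\gamma,\alpha,1}+i\,\ell_{\gamma,\alpha,2},
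\]
where the $\ell_{\gamma,\alpha,\nu}$ are local terms of norm at most one. Then
\begin{equation}\label{eqn::Dgamma}
D_\gamma=\sum_{\alpha\ne0}|\ell_{\gamma,\alpha}\Phi_{\Lambda\setminus\gamma}X|^2\le2\sum_{\alpha\ne0}\sum_{\nu=1}^2|\ell_{\gamma,\alpha,\nu}\Phi_{\Lambda\setminus\gamma}X|^2 .
\end{equation}

Let $\xi_{\gamma,\alpha,\nu}$ be independent uniform signs, and let $c_\gamma=\frac14(2b^2)^{-|\gamma|}$. For $\gamma\in\omega$, replace $w_\gamma$ by
\[
w_\gamma+c_\gamma\sum_{\alpha\ne0}\sum_{\nu=1}^2\xi_{\gamma,\alpha,\nu}\,\ell_{\gamma,\alpha,\nu},
\]
and let $\Phi^\xi$ be the resulting map \eqref{eqn::PhiA}. The added term has norm at most $2b^{|\gamma|}c_\gamma=\frac12(2b)^{-|\gamma|}$, and each site lies in at most one polymer of $\omega$. By \eqref{eqn::theta}, the new weights satisfy the hypothesis of Lemma~\ref{lem::dom}. Thus $\Phi^\xi$ is unital and CP, and $\norm{\Phi^\xi X}\le\norm X$ for every choice of signs.

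The expression \eqref{eqn::PhiA} is affine in each weight, and the signs are independent and centered. Hence
\[
\mathbb E\big[\xi_{\gamma,\alpha,\nu}\,\Phi^\xi X\big]=c_\gamma\,\ell_{\gamma,\alpha,\nu}\Phi_{\Lambda\setminus\gamma}X .
\]
Bessel's inequality, applied to the random vector $\Phi^\xi(X)\psi$ for each $\psi$, gives
\[
\sum_{\gamma\in\omega}c_\gamma^2\sum_{\alpha\neq0}\sum_{\nu=1}^2|\ell_{\gamma,\alpha,\nu}\Phi_{\Lambda\setminus\gamma}X|^2\le\mathbb E|\Phi^\xi X|^2\le\norm X^2\unit .
\]
Combining this with \eqref{eqn::Dgamma} proves \eqref{eqn::bessel}.

\smallskip
{\bf Step (II)}: We average \eqref{eqn::bessel} over a random family $\omega$.

Mark each polymer independently with probability $\pi_\gamma=B^{|\gamma|}\norm{w_\gamma}\le\frac12$. Let $\omega$ consist of the marked polymers that meet no other marked polymer. By \eqref{eqn::theta} and the bound $1-x\ge e^{-2x}$ on $[0,\frac12]$,
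\[
\mathbb P(\gamma\in\omega)\ge\pi_\gamma\exp\Big(-2\sum_{\gamma'\cap\gamma\ne\emptyset}\pi_{\gamma'}\Big)\ge\pi_\gamma e^{-|\gamma|}.
\]
Since $B\ge8eb^5$, the average of \eqref{eqn::bessel} yields
\[
\sum_\gamma(2b)^{|\gamma|}\norm{w_\gamma}D_\gamma\le32\norm X^2\unit .
\]
Finally, we sum \eqref{eqn::Vi} over $i$ and use $|\gamma|\le2^{|\gamma|}$. This gives $\NN(\Phi X)\le32\theta\norm X^2\unit\le16\norm X^2\unit$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem::slow}]
The space $\mathfrak m=\{X:\tr(\sigma X)=0\}$ is invariant under $\LL_0$. The eigenvalues $z_a$ of $\LL_0$ on $\mathfrak m$ satisfy $\max_a\operatorname{Re}z_a=-\lambda$. Choose $g\in(0,\lambda/2]$ such that no $-\operatorname{Re}z_a$ lies in $(\lambda,\lambda+g)$, and put $\delta_1=\min(\delta,g/2)$.

Take a Jordan basis $f_1,\dots,f_{q^2-1}$ of $\mathfrak m$. Rescale it so that $\norm{f_a}\le1$ and the off-diagonal entries of $\LL_0$ have modulus at most $\delta_1/2$. Put $f_0=\unit$ and $z_0=0$. Let $\varphi_0,\dots,\varphi_{q^2-1}$ be the dual basis, and let $K_1=\sum_a\norm{\varphi_a}$.

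For a multi-index $\alpha$ on $\Lambda$, write $f_\alpha=\bigotimes_if_{\alpha_i}$ and $z_\alpha=\sum_iz_{\alpha_i}$. Let $|\alpha|$ be the number of non-zero entries of $\alpha$. A term $\KK_Z$ annihilates $f_\alpha$ unless $Z$ meets the support of $\alpha$. In that case, the coefficients of $\KK_Zf_\alpha$ have $\ell^1$ norm at most $K_1^{|Z|}\norm{\KK_Z}$. Thus, if $J_{K_1}\le\delta_1/2$,
\begin{equation}\label{eqn::matrix}
\LL f_\alpha=z_\alpha f_\alpha+\sum_\beta M_{\beta\alpha}f_\beta,\qquad\sum_\beta|M_{\beta\alpha}|\le\delta_1|\alpha| .
\end{equation}
Call $\alpha$ \emph{slow} if $|\alpha|=1$ and $\operatorname{Re}z_\alpha=-\lambda$. Call every other $\alpha\ne0$ \emph{fast}. By the choice of $g$, a fast index satisfies $-\operatorname{Re}z_\alpha\ge\lambda+g|\alpha|$.

The span of the $f_a$ with $\operatorname{Re}z_a=-\lambda$ is closed under adjoints. Let $Y$ be a Hermitian element of this span with norm one. Expand $P_tF=\sum_\alpha c_\alpha(t)f_\alpha$, and set
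\[
x(t)=\sum_{\alpha\text{ slow}}|c_\alpha(t)|,\qquad y(t)=\sum_{\alpha\text{ fast}}|c_\alpha(t)| .
\]
These functions are locally Lipschitz, with $x(0)\ge n$ and $y(0)=0$. By \eqref{eqn::matrix} and $g\ge2\delta_1$, for almost every $t$,
\[
\frac{\ud}{\ud t}(x-y)\ge-(\lambda+\delta_1)x+\sum_{\alpha\text{ fast}}\big(\lambda+(g-\delta_1)|\alpha|\big)|c_\alpha|\ge-(\lambda+\delta_1)(x-y).
\]
Therefore $x-y\ge ne^{-(\lambda+\delta)t}$. In particular, $y\le x$.

It remains to detect the slow part with a product state. Fix $t$, and let $F_i=(\id-\RR_i)\RR_{\Lambda\setminus\{i\}}P_tF$. This is the part of $P_tF$ whose multi-indices have support $\{i\}$. It is Hermitian, and $\sum_i\norm{F_i}\ge x/K_1$. Choose single-site states $\chi_i$ and signs $s_i$ with $s_i\tr(\chi_iF_i)=\norm{F_i}$.

With $\eta=\min(p,\frac1{2K_1})$, each $\rho_i=\sigma+\eta s_i(\chi_i-\sigma)$ is a state, and $|\tr(\rho_if_a)|\le\eta$ for $a\ge1$. Hence
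\[
\tr\Big[\Big(\bigotimes_i\rho_i-\sigma^{\otimes n}\Big)P_tF\Big]\ge\eta\sum_i\norm{F_i}-\eta^2y\ge\frac{\eta\,x}{2K_1}.
\]
The left side is at most $2\norm{P_tF-z\unit}$ for every $z$, which completes the proof.
\end{proof}

\section{Cutoff for tensor powers}\label{sec::tensor}

In this section, $P_t$, $E$ and $d$ refer to a single site, and constants depend only on this semigroup. The asymptotic projection of $P_t^{\otimes n}$ is $E^{\otimes n}$, and we denote the corresponding distances by $d_n$ and $d_n^\diamond$. They are governed by
\[
h(t):=\norm{P_t(Q)}+d(t)^2 .
\]

\begin{prop}\label{prop::tensor}
For all $n\ge1$ and $t\ge0$,
\[
1-e^{-nh(t)/3}\le d_n(t)\le d_n^\diamond(t)\le C\sqrt{n\,h(t)} .
\]
The lower bound already holds for initial states of the form $\rho^{\otimes n}$.
\end{prop}

The upper bound uses an overlap estimate that is familiar from channel estimation \cite{FI}.

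\begin{lemma}\label{lem::overlap}
Let $\Psi(X)=W^*(X\otimes\unit)W$ and $\Psi'(X)=W'^*(X\otimes\unit)W'$, where $W$ and $W'$ are isometries with $\norm{\unit-W^*W'}\le a$. Then $\frac12\norm{\Psi^{\otimes n}-\Psi'^{\otimes n}}\le\sqrt{2na}$.
\end{lemma}

\begin{proof}
The left side is at most $\norm{W^{\otimes n}-W'^{\otimes n}}$. The square of this norm is at most $2\norm{\unit-(W^*W')^{\otimes n}}$. Since $W^*W'$ is a contraction, a telescoping sum bounds the latter by $2na$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop::tensor}]
{\bf Step (I)}: The lower bound.

This step follows \cite{KRW}. Start each site in a top eigenvector of $P_t(Q)$, and test whether some site lies in $Q$. The test never succeeds under the asymptotic evolution, so $d_n(t)\ge1-e^{-n\norm{P_t(Q)}}$.

Alternatively, start each site in a state that attains $d(t)$. The Fuchs--van de Graaf inequalities and the multiplicativity of the fidelity give $d_n(t)\ge1-(1-d(t)^2)^{n/2}\geq 1-e^{-nd(t)^2/2}$. One of the two exponents is at least $nh(t)/3$.

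\smallskip
{\bf Step (II)}: An intermediate channel.

Define the unital CP map
\[
\CC(X):=\Pi X\Pi+QE(X)Q .
\]
We claim that
\begin{equation}\label{eqn::C}
E\CC=E,\qquad\CC\preceq C\,E .
\end{equation}
By Theorem~\ref{thm::structure}, $E(X)=E(\Pi X\Pi)$, which gives the first identity.

By the same theorem, the map $\Pi E(\cdot)\Pi$ takes values in the algebra $\mathfrak N=\bigoplus_k\mathcal B(\mathcal A_k)\otimes\unit$. Its Kraus operators span $\mathfrak N'=\bigoplus_k\unit\otimes\mathcal B(\mathcal B_k)$. Since $\Pi\in\mathfrak N'$, we have
\[
\Pi(\cdot)\Pi\preceq C\,\Pi E(\cdot)\Pi .
\]
To finish \eqref{eqn::C}, it suffices to show that $E(X)$ has no off-diagonal blocks. This is known \cite{ABFJ}, and the proof is short. Write $E(X)=\sum_aL_a^*XL_a$, so that $L_a\Pi\in\mathfrak N'$. With $X_0=\Pi E(X)\Pi\in\mathfrak N$, we have $E(X)=E(E(X))=E(X_0)$. Therefore
\[
\Pi E(X)Q=\sum_a(L_a\Pi)^*X_0L_aQ=X_0\,\Pi E(\unit)Q=0 .
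\]
Taking adjoints gives $QE(X)\Pi=0$ as well.

\smallskip
{\bf Step (III)}: Comparison of $P_t$ with $P_t\CC$.

The maps $\id$ and $\CC$ have the Stinespring isometries
\[
\unit\otimes|0\rangle\qquad\text{and}\qquad\Pi\otimes|0\rangle+\sum_{a\ge1}L_aQ\otimes|a\rangle ,
\]
whose overlap is $\Pi$. Compose both with one Stinespring isometry of $P_t$. This gives isometries for $P_t$ and $P_t\CC$ with overlap $P_t(\Pi)=\unit-P_t(Q)$. By Lemma~\ref{lem::overlap},
\begin{equation}\label{eqn::first}
\frac12\norm{P_t^{\otimes n}-(P_t\CC)^{\otimes n}}\le\sqrt{2n\norm{P_t(Q)}} .
\end{equation}

\smallskip
{\bf Step (IV)}: Comparison of $P_t\CC$ with $P_tE$.

By \eqref{eqn::C}, the Choi matrix of $P_t\CC$ is supported within that of $P_tE$. By Theorem~\ref{thm::structure} part (2), the eigenvalues of the latter do not depend on $t$. Furthermore, $P_t\CC-P_tE=P_t(\id-E)\CC$, so the two Choi matrices differ in norm by at most $C\,d(t)$. Hence
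\[
(1-r)P_tE\preceq P_t\CC\preceq(1+r)P_tE,\qquad r:=C\,d(t).
\]
Let $W$ be a minimal Stinespring isometry of $P_tE$. By the Radon--Nikodym theorem for CP maps \cite[Theorem 1.4.2]{Arv},
\[
P_t\CC(X)=W^*\big(X\otimes(\unit+G)\big)W
\]
for a Hermitian $G\ge-\unit$ with $\norm G\le r$. Both maps are unital, so $W^*(\unit\otimes G)W=0$.

Put $W'=(\unit\otimes\sqrt{\unit+G})W$. Since $|\sqrt{1+x}-1-x/2|\le x^2/2$ for $x\ge-1$, we obtain $\norm{\unit-W^*W'}\le r^2/2$. By Lemma~\ref{lem::overlap},
\[
\frac12\norm{(P_t\CC)^{\otimes n}-(P_tE)^{\otimes n}}\le r\sqrt n .
\]
Adding this to \eqref{eqn::first} proves the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::tensor}]
By Theorem~\ref{thm::structure}, there is a stationary state with support $\Pi$. It gives zero expectation to the positive operator $P_t(Q)$, so $P_t(Q)\le\norm{P_t(Q)}\,Q$. Thus $t\mapsto\norm{P_t(Q)}$ is submultiplicative. It tends to zero because $E(Q)=0$. Hence the limit $\mu\in(0,\infty]$ exists.

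By \eqref{eqn::dual}, $d(t)$ is comparable to $\norm{P_t(\id-E)}$. This is also submultiplicative, and it decays with exponential rate $\lambda$. Consequently, for some $c>0$,
\[
\lim_{t\to\infty}\frac1t\log h(t)=-\min(2\lambda,\mu),\qquad h(t+s)\le Ce^{-cs}h(t).
\]
The first relation and Proposition~\ref{prop::tensor} give the cutoff time.

For the window, let $t=\tmix(1-\eps)$, computed either over all states or over states $\rho^{\otimes n}$. The lower bound in Proposition~\ref{prop::tensor} gives $nh(t)\le3\log\frac1\eps$. The upper bound then gives
\[
d_n^\diamond(t+s)\le Ce^{-cs/2}\sqrt{\log(1/\eps)} .
\]
This is at most $\eps$ when $s$ is a sufficiently large multiple of $\log\frac1\eps$.
\end{proof}

\section{Conclusion and discussions}\label{sec::outlook}

We have proved cutoff with a bounded window for weakly interacting Lindblad equations with primitive on-site dissipation, and for the tensor powers of an arbitrary Lindblad equation. We have also bounded the window of any Lindblad equation with positive curvature. The following questions are not settled here.

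\begin{enumerate}
\item (\emph{Rank-deficient on-site states}). Lemma~\ref{lem::dom} needs $\sigma$ to have full rank, so Theorem~\ref{thm::weak} excludes undriven amplitude damping with interactions. Theorem~\ref{thm::tensor} covers this case only when the interactions vanish.

\item (\emph{Slowly decaying interactions}). The norm $J_K$ requires exponential decay in the number of sites of $Z$. The Gibbs samplers of noncommuting Hamiltonians in \cite{RFA,SMBB} are controlled in terms of the diameter of $Z$. In more than one dimension, this is not enough for our proof.

\item (\emph{Cutoff time and profile}). Theorem~\ref{thm::weak} bounds the window, but it locates the cutoff time only up to the factor in \eqref{eqn::location}. For translation-invariant systems, it would be interesting to identify the exact time and the limiting shape of $d(t)$.
\end{enumerate}

\begin{thebibliography}{99}

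\bibitem{AD} D.~Aldous and P.~Diaconis, \emph{Shuffling cards and stopping times}, Amer. Math. Monthly \textbf{93}, 333--348 (1986).

\bibitem{KRW} M.~J.~Kastoryano, D.~Reeb and M.~M.~Wolf, \emph{A cutoff phenomenon for quantum Markov chains}, J. Phys. A \textbf{45}, 075307 (2012), arXiv:1111.2123.

\bibitem{BLY} J.~Barrera, B.~Lachaud and B.~Ycart, \emph{Cut-off for $n$-tuples of exponentially converging processes}, Stochastic Process. Appl. \textbf{116}, 1433--1446 (2006).

\bibitem{LS} E.~Lubetzky and A.~Sly, \emph{Universality of cutoff for the Ising model}, Ann. Probab. \textbf{45}, 3664--3696 (2017).

\bibitem{Salez} J.~Salez, \emph{Cutoff for non-negatively curved Markov chains}, J. Eur. Math. Soc. \textbf{26}, 4375--4392 (2024).

\bibitem{PS} F.~Pedrotti and J.~Salez, \emph{The local product condition implies cutoff}, arXiv:2607.05345 (2026).

\bibitem{Vernier} E.~Vernier, \emph{Mixing times and cutoffs in open quadratic fermionic systems}, arXiv:2004.11788 (2020).

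\bibitem{MZ} A.~W.~Majewski and B.~Zegarlinski, \emph{Quantum stochastic dynamics I: Spin systems on a lattice}, Math. Phys. Electron. J. \textbf{1} (1995).

\bibitem{RFA} C.~Rouz\'e, D.~Stilck Fran\c{c}a and \'A.~M.~Alhambra, \emph{Optimal quantum algorithm for Gibbs state preparation}, arXiv:2411.04885 (2024).

\bibitem{Zhan} Y.~Zhan, Z.~Ding, J.~Huhn, J.~Gray, J.~Preskill, G.~K.-L.~Chan and L.~Lin, \emph{Rapid quantum ground state preparation via dissipative dynamics}, arXiv:2503.15827 (2025).

\bibitem{SMBB} \v{S}.~\v{S}m\'id, R.~Meister, M.~Berta and R.~Bondesan, \emph{Rapid mixing of quantum Gibbs samplers for weakly-interacting quantum systems}, arXiv:2510.04954 (2025).

\bibitem{BLMT2} A.~Bakshi, A.~Liu, A.~Moitra and E.~Tang, \emph{A Dobrushin condition for quantum Markov chains: Rapid mixing and conditional mutual information at high temperature}, arXiv:2510.08542 (2025).

\bibitem{CDL} H.~Chen, Z.~Ding and J.~Lu, \emph{Size-independent logarithmic Sobolev inequalities for quantum Gibbs samplers}, arXiv:2610.31571 (2026).

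\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators} (Springer, 2014).

\bibitem{JZ} M.~Junge and Q.~Zeng, \emph{Noncommutative martingale deviation and Poincar\'e type inequalities with applications}, Probab. Theory Related Fields \textbf{161}, 449--507 (2015).

\bibitem{KP} R.~Koteck\'y and D.~Preiss, \emph{Cluster expansion for abstract polymer models}, Comm. Math. Phys. \textbf{103}, 491--498 (1986).

\bibitem{Dob} R.~L.~Dobrushin, \emph{Estimates of semi-invariants for the Ising model at low temperatures}, Amer. Math. Soc. Transl. Ser. 2 \textbf{177}, 59--81 (1996).

\bibitem{BLMT1} A.~Bakshi, A.~Liu, A.~Moitra and E.~Tang, \emph{High-temperature Gibbs states are unentangled and efficiently preparable}, arXiv:2403.16850 (2024).

\bibitem{BN} B.~Baumgartner and H.~Narnhofer, \emph{Analysis of quantum semigroups with GKS--Lindblad generators II. General}, J. Phys. A \textbf{41}, 395303 (2008).

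\bibitem{Wolf} M.~M.~Wolf, \emph{Quantum Channels and Operations: Guided Tour}, lecture notes (2012).

\bibitem{Wilson} D.~B.~Wilson, \emph{Mixing times of lozenge tiling and card shuffling Markov chains}, Ann. Appl. Probab. \textbf{14}, 274--325 (2004).

\bibitem{FI} A.~Fujiwara and H.~Imai, \emph{A fibre bundle over manifolds of quantum channels and its application to quantum statistics}, J. Phys. A \textbf{41}, 255304 (2008).

\bibitem{ABFJ} V.~V.~Albert, B.~Bradlyn, M.~Fraas and L.~Jiang, \emph{Geometry and response of Lindbladians}, Phys. Rev. X \textbf{6}, 041031 (2016).

\bibitem{Arv} W.~B.~Arveson, \emph{Subalgebras of $C^*$-algebras}, Acta Math. \textbf{123}, 141--224 (1969).

\end{thebibliography}

\end{document}
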